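\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FIX}{\text{SYS\_FIX}}
\newcommand{\USER}{\text{USER}}
\newcommand{\NET}{\text{NET}}

\title{Equilibrium in Lottery-Based Resource Allocation\\ via Marginal Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the decomposition theorem of Phade and Anantharam, which says that an optimal lottery over network throughputs, for a given permutation profile, arises as a market equilibrium.
We charge each player her own marginal utility for each increment of her lottery.
Her problem is then solved by construction, and the network's problem is settled by the inequality $\log u \leq u-1$.
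The proof uses no Lagrange multipliers, duality or separation theorem.
We then show that the same budgets and allocations can be supported by link prices, and recover their theorem on the value of the dual problem.
\end{abstract}

\section{Introduction}

We study a network that shares its capacity by lottery among players whose preferences follow cumulative prospect theory (CPT) \cite{TK}.
The model is due to Phade and Anantharam \cite{PA}.
Their main theorem concerns the system problem of maximizing total utility when the coupling between the players' lotteries is prescribed.
It splits this problem into a user problem for each player, which does not involve the network, and a network problem, which does not involve the preferences.
Their proof starts from the Karush--Kuhn--Tucker (KKT) theorem, although the statement mentions no dual variables.
This suggests two questions:
(i)~\textit{Can the equilibrium be written down directly from an optimal lottery?}
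(ii)~\textit{Can it be verified without duality?}
The answer to both is yes.

Several earlier works treat the case in which a player receives a single deterministic throughput.
Kelly \cite[Theorem 2]{Kelly} proves the original decomposition theorem by Lagrangian methods, and in the same paper describes the solution of the network problem by a first-order inequality, called proportional fairness.
Kelly, Maulloo and Tan \cite{KMT} let a user with utility $u$ and throughput $x$ submit the budget $xu'(x)$.
Akhil and Sundaresan \cite[Lemma 2]{AS} show, by comparing two KKT systems, that the system optimum solves the network problem for these budgets.
Johari and Tsitsiklis \cite{JT} construct efficient equilibria of Vickrey--Clarke--Groves-type mechanisms by matching declared and true marginal utilities at the optimum.
We borrow the idea of matching marginal utilities from these works, and the description of a lottery by its increments from \cite{PA}.
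Kelly's theorem cannot simply be quoted here, because a player's utility is not a sum of functions of her separate increments.

The proof in \cite{PA} follows the Lagrangian route.
It obtains one family of multipliers for the link constraints and another for the constraints that order each lottery.
It builds rates from the first family, and solves the user problems by summing the stationarity equations and applying complementary slackness to the second.
It then forms a new Lagrangian to treat the network problem.

Our contribution is to observe that all of these steps can be dropped if one passes to increments \emph{before} optimizing, and takes the gradient of the utility as the vector of rates.
These rates differ in general from those of \cite{PA} (Example~\ref{ex}).
They are partial sums of positive numbers, so they are positive and increasing, as the user problem requires.
The only existence result we need is that a continuous function on a nonempty compact set has a maximum.

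Section~\ref{sec:model} recalls the model.
Section~\ref{sec:eq} states the decomposition theorem and contains its entire proof.
Section~\ref{sec:dual} is a supplement, in which linear programming duality yields link prices and the duality theorem of \cite{PA}.
Section~\ref{sec:concl} concludes.
Appendix~\ref{app} extends the results to value functions with infinite slope at the origin.

\section{Model}
\label{sec:model}

We write $[n] := \{1,\dots,n\}$.
There are $n$ players and $q$ links.
Link $j$ has capacity $c_j \in (0,\infty)$.
Player $i$ uses a nonempty set of links $J_i \subseteq [q]$, and $R_j := \{i : j \in J_i\}$ is the set of players on link $j$.

The network draws one of $k$ equally likely outcomes.
The lottery of player $i$ is described by an \emph{ordered} vector $z_i$, meaning that
\[
z_i(1) \geq \dots \geq z_i(k) \geq z_i(k+1) := 0,
\]
and by a permutation $\pi_i$ of $[k]$.
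In outcome $t$ she receives the throughput $z_i(\pi_i(t))$.
The tuple $\pi = (\pi_i)_{i \in [n]}$ is the \emph{permutation profile}.

Player $i$ has a concave, strictly increasing and differentiable value function $v_i : \R_+ \to \R_+$, where derivatives at boundary points are one-sided.
By concavity,
\[
v_i'(x) \geq v_i(x+1) - v_i(x) > 0 \quad \text{for all } x \geq 0.
\]
She also has a strictly increasing probability weighting function $w_i$, which enters only through the numbers $h_i(l) := w_i(l/k) - w_i((l-1)/k) > 0$.
The sum of the players' CPT values is
\[
V(z) := \sum_{i=1}^n \sum_{l=1}^k h_i(l)\, v_i(z_i(l)).
\]
For a given $\pi$, the \emph{fixed-permutation system problem} is
\[
\begin{aligned}
& \FIX[z;\pi]\\
& \text{Maximize} && V(z)\\
& \text{subject to} && \sum_{i \in R_j} z_i(\pi_i(t)) \leq c_j, \quad \forall j \in [q],\ t \in [k],\\
&&& z_i(l) \geq z_i(l+1), \quad \forall i \in [n],\ l \in [k].
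\end{aligned}
\]

\section{Equilibrium}
\label{sec:eq}

The goods traded in the market of \cite{PA} are the increments $\delta_i(l) = z_i(l) - z_i(l+1)$.
Player $i$ is quoted a vector of rates $r_i$ with
\begin{equation}
\label{eq:rates}
0 < r_i(1) \leq r_i(2) \leq \dots \leq r_i(k),
\end{equation}
and a budget $m_i(l)$ buys her the increment $m_i(l)/r_i(l)$.
She chooses her budgets by solving
\[
\begin{aligned}
& \USER_i[m_i;r_i]\\
& \text{Maximize} && \sum_{l=1}^k h_i(l)\, v_i\Big(\sum_{s=l}^k \frac{m_i(s)}{r_i(s)}\Big) - \sum_{l=1}^k m_i(l)\\
& \text{subject to} && m_i(l) \geq 0, \quad \forall l.
\end{aligned}
\]
Given the budgets, the network chooses the increments by solving
\[
\begin{aligned}
& \NET[\delta;m,\pi]\\
& \text{Maximize} && \sum_{i=1}^n \sum_{l=1}^k m_i(l) \log \delta_i(l)\\
& \text{subject to} && \sum_{i \in R_j} \sum_{s=\pi_i(t)}^k \delta_i(s) \leq c_j, \quad \forall j, t,\\
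&&& \delta_i(l) \geq 0, \quad \forall i, l.
\end{aligned}
\]
As usual, $\log 0 = -\infty$ and $0 \log 0 = 0$.

\begin{theorem}[Phade and Anantharam {\cite[Section 3]{PA}}]
\label{thm:main}
For every permutation profile $\pi$, there are rates $r^*$ satisfying \eqref{eq:rates}, budgets $m^*$, increments $\delta^*$ and allocations $z^*$ such that
\begin{enumerate}
\item[(i)] $m_i^*$ solves $\USER_i[m_i;r_i^*]$ for every $i$;
\item[(ii)] $\delta^*$ solves $\NET[\delta;m^*,\pi]$;
\item[(iii)] $m_i^*(l) = r_i^*(l)\,\delta_i^*(l)$ for all $i,l$;
\item[(iv)] $\delta_i^*(l) = z_i^*(l) - z_i^*(l+1)$ for all $i,l$;
\item[(v)] $z^*$ solves $\FIX[z;\pi]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be the feasible set of the network problem.
The substitution $z_i(l) = \sum_{s \geq l} \delta_i(s)$ turns $\FIX[z;\pi]$ into the problem of maximizing, over $P$, the function
\[
U(\delta) := \sum_{i=1}^n U_i(\delta_i), \qquad \text{where } U_i(\delta_i) := \sum_{l=1}^k h_i(l)\, v_i\Big(\sum_{s=l}^k \delta_i(s)\Big).
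\]
The set $P$ is closed and convex and contains $0$.
It is bounded, since $\sum_s \delta_i(s) \leq c_j$ for $j \in J_i$.
Let $\delta^*$ be any maximizer, let $z^*$ be the corresponding allocation, and put $r^* := \nabla U(\delta^*)$, that is,
\begin{equation}
\label{eq:marginal}
r_i^*(l) = \sum_{s=1}^l h_i(s)\, v_i'(z_i^*(s)).
\end{equation}
The summands are positive, so \eqref{eq:rates} holds.
Define $m^*$ by (iii).
Then (iii), (iv) and (v) hold.

For (i), write $m_i(l) = r_i^*(l)\,\delta_i(l)$.
The user's objective becomes $U_i(\delta_i) - r_i^* \cdot \delta_i$ on $\R_+^k$.
This function is concave and its gradient vanishes at $\delta_i^*$, so it is maximized there.

For (ii), let $\delta \in P$.
The segment from $\delta^*$ to $\delta$ lies in $P$, so the derivative of $U$ along it at the maximizer $\delta^*$ is nonpositive:
\begin{equation}
\label{eq:first}
r^* \cdot (\delta - \delta^*) \leq 0.
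\end{equation}
For $a,x \geq 0$ we have $a \log x - a \log a \leq x - a$.
This is trivial for $a = 0$, and otherwise it is $\log u \leq u-1$ with $u = x/a$.
Take $a = \delta_i^*(l)$ and $x = \delta_i(l)$, multiply by $r_i^*(l)$, and sum to get
\begin{equation}
\label{eq:log}
\sum_{i,l} m_i^*(l) \log \delta_i(l) - \sum_{i,l} m_i^*(l) \log \delta_i^*(l) \leq r^* \cdot (\delta - \delta^*).
\end{equation}
Together with \eqref{eq:first}, this gives (ii).
\end{proof}

Thus every solution of the system problem is part of an equilibrium, with the explicit rates \eqref{eq:marginal}.
The proof used nothing about $P$ except that it is a nonempty compact convex subset of $\R_+^{nk}$.
The theorem therefore remains true if, in both the system and the network problem, the link constraints are replaced by the requirement that the vector of throughputs in each outcome lie in a given nonempty compact convex subset of $\R_+^n$.
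No constraint qualification is needed.

\begin{example}
\label{ex}
Let two players share one link of capacity $1$.
Take $k = 2$, $v_i(x) = x$ and $h_i = (2/3,1/3)$, with $\pi_1$ the identity and $\pi_2$ the transposition.
The throughputs summed over both players and both outcomes are at most $2$, so $V \leq 4/3$.
This bound is attained by $z_i^* = \delta_i^* = (1,0)$, which awards the whole link by a coin toss.
Our construction gives $r_i^* = (2/3,1)$ and $m_i^* = (2/3,0)$.

The rates of \cite{PA} are built from a link price $\lambda(t)$ for each outcome $t$, by $r_i(1) = \lambda(i)$ and $r_i(2) = \lambda(1) + \lambda(2)$.
Since each player buys her first increment, (i) forces $\lambda(1) = \lambda(2) = 2/3$, and so $r_i = (2/3,4/3)$.
The two constructions differ in the rate for the second increment, which neither player buys.
\end{example}

\section{Link prices and duality gap}
\label{sec:dual}

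Theorem~\ref{thm:main} does not ask that the rates come from link prices, but the iterative mechanism discussed in \cite{PA} uses rates of the form
\[
r_i^\lambda(l) := \sum_{s=1}^l \sum_{j \in J_i} \lambda_j(\pi_i^{-1}(s)),
\]
where $\lambda_j(t) \geq 0$ is the price of link $j$ in outcome $t$.
Such rates can be obtained afterwards, by raising the rates of unbought increments.
We use linear programming duality \cite[Chapter 7]{Schrijver} in the following form:
\emph{if $x^*$ maximizes $g \cdot x$ over $\{x \geq 0 : Bx \leq b\}$, then some $\lambda \geq 0$ satisfies $B^T\lambda \geq g$ and $\lambda \cdot b = g \cdot x^*$.}

\begin{proposition}
\label{prop}
There is a $\lambda \geq 0$ such that Theorem~\ref{thm:main} holds with the rates $r^\lambda$ and the same $m^*$, $\delta^*$ and $z^*$.
This $\lambda$ is a Lagrange multiplier for the link constraints in both $\FIX[z;\pi]$ and $\NET[\delta;m^*,\pi]$.
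\end{proposition}

\begin{proof}
Write $P = \{\delta \geq 0 : B\delta \leq b\}$.
The entry of $B$ in row $(j,t)$ and column $(i,l)$ is $1$ if $j \in J_i$ and $\pi_i(t) \leq l$, and is $0$ otherwise.
Hence $B^T\lambda = r^\lambda$.
By \eqref{eq:first} and linear programming duality, some $\lambda \geq 0$ satisfies $r^\lambda \geq r^*$ and $\lambda \cdot b = r^* \cdot \delta^*$.
The rates $r^\lambda$ are then positive and nondecreasing in $l$, and
\[
r^* \cdot \delta^* \leq r^\lambda \cdot \delta^* = \lambda \cdot B\delta^* \leq \lambda \cdot b = r^* \cdot \delta^*.
\]
So $r_i^\lambda(l) = r_i^*(l)$ whenever $\delta_i^*(l) > 0$, which preserves (iii).
Passing from $r_i^*$ to $r_i^\lambda$ does not increase $U_i(\delta_i) - r_i \cdot \delta_i$ at any $\delta_i \geq 0$ and leaves it unchanged at $\delta_i^*$, which preserves (i).
The other statements do not involve the rates.

Now let $f$ be either $U$ or the network objective.
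By concavity in the first case and by the derivation of \eqref{eq:log} in the second, $f(\delta) \leq f(\delta^*) + r^* \cdot (\delta - \delta^*)$ for all $\delta \geq 0$.
Since $r^* \cdot (\delta - \delta^*) \leq \lambda \cdot (B\delta - b)$, we obtain
\begin{equation}
\label{eq:mult}
f(\delta) + \lambda \cdot (b - B\delta) \leq f(\delta^*) \quad \text{for all } \delta \geq 0,
\end{equation}
which is the multiplier property.
\end{proof}

The same argument determines the value of the dual problem when the permutations are also optimized.
For ordered $z$, a profile $M = (M_i)$ of $k \times k$ matrices, and prices $\lambda_j \in \R_+^k$ and $\mu_j \in \R_+$, put
\begin{align*}
\Theta(M,z,\lambda) &:= V(z) + \sum_j \lambda_j \cdot \Big(c_j \one - \sum_{i \in R_j} M_i z_i\Big),\\
\bar\Theta(z,\mu) &:= V(z) + \sum_j \mu_j \Big(c_j - \frac1k \sum_{i \in R_j} \one \cdot z_i\Big),
\end{align*}
where $\one$ is the all-ones vector.
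Let $W_{ps} := \sup_{M,z} \inf_\lambda \Theta$ and $W_{ds} := \inf_\lambda \sup_{M,z} \Theta$, where the $M_i$ range over permutation matrices.
Define $W_{pr}$ and $W_{dr}$ likewise with doubly stochastic matrices.
Finally, let $W_{pa} := \sup_z \inf_\mu \bar\Theta$ and $W_{da} := \inf_\mu \sup_z \bar\Theta$.
These are the primal and dual values of the \emph{average problem}, in which the link constraints are imposed only in expectation.

\begin{theorem}[Phade and Anantharam {\cite[Section 4]{PA}}]
We have $W_{ps} \leq W_{pr} = W_{pa} = W_{da} = W_{dr} = W_{ds}$.
\end{theorem}

\begin{proof}
In terms of increments, the average problem maximizes $U$ over the compact set given by $\delta \geq 0$ and $\sum_{i \in R_j} \sum_l (l/k)\,\delta_i(l) \leq c_j$ for all $j$.
Let $z^\circ$ be an optimal allocation and $W := V(z^\circ)$.
The derivations of \eqref{eq:first}, and of \eqref{eq:mult} for $f = U$, apply to these constraints as well.
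They give a $\mu^\circ \geq 0$ with
\[
\bar\Theta(z,\mu^\circ) \leq W \leq \bar\Theta(z^\circ,\mu) \quad \text{for all } z, \mu,
\]
the second inequality being due to the feasibility of $z^\circ$.
Put $\lambda_j^\circ := (\mu_j^\circ/k)\one$, and let $E$ be the profile of matrices whose entries all equal $1/k$.
For all doubly stochastic $M$ and all $z, \lambda$,
\[
\Theta(M,z,\lambda^\circ) = \bar\Theta(z,\mu^\circ) \leq W \leq \bar\Theta\big(z^\circ,(\one \cdot \lambda_j)_j\big) = \Theta(E,z^\circ,\lambda).
\]
As $\sup\inf \leq \inf\sup$, these two displays give $W_{pa} = W_{da} = W_{pr} = W_{dr} = W$ and $W_{ps} \leq W_{ds} \leq W$.
Finally, $\Theta$ is affine in $M$, and $E$ is the average of the $k$ profiles in which all players use the same cyclic shift.
For each $\lambda$, one of these profiles therefore has $\Theta(M,z^\circ,\lambda) \geq W$.
Hence $W_{ds} \geq W$.
\end{proof}

\section{Conclusions and Future Work}
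\label{sec:concl}

In terms of increments, the system problem and the network problem have the same feasible set.
With marginal utilities as rates, the first-order inequality for the former also certifies optimality in the latter, and the user problems are solved by construction.
Duality enters only if one wants to attribute the rates to individual links.

We have not considered how an equilibrium is reached.
Each player can compute \eqref{eq:marginal} from her own allocation, so the algorithm of \cite{AS} has a natural analogue for lotteries.
It would be interesting to know whether its convergence analysis extends to the nonseparable utilities $U_i$.

\appendix
\section{Infinite slope at the origin}
\label{app}

An example in \cite{PA} uses $v_i(x) = x^\beta$ with $0 < \beta < 1$, which has no finite derivative at $0$.
To cover it, suppose that each $v_i$ is continuous, concave and strictly increasing on $\R_+$ and differentiable on $(0,\infty)$, and allow $v_i'(0) = +\infty$.
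The proofs above use derivatives only at an optimal allocation $z^*$, so it suffices to show that every $v_i'(z_i^*(l))$ is finite.
A similar observation is made in the proof of \cite[Lemma 2]{AS}.

The allocation with all entries equal to $\epsilon := \min_j c_j/n$ is feasible, for the fixed-permutation problem and for the average problem.
Along the segment from $z^*$ to this allocation, the $(i,l)$ term of $V$ has initial right derivative
\[
h_i(l)\, v_i'(z_i^*(l))\, (\epsilon - z_i^*(l)).
\]
This is finite unless $z_i^*(l) = 0$ and $v_i'(0) = +\infty$, in which case it is $+\infty$.
By the optimality of $z^*$, the sum of these derivatives is nonpositive.
The exceptional case therefore does not occur.

\end{document}
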